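\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgrad}{sgrad}

\begin{document}

\title{Reeb shadows of Legendrian submanifolds\\ and dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Entov and Polterovich, a long bar in the Legendrian contact homology barcode forces connecting trajectories for Hamiltonians separating two hypersurfaces in a symplectization. We prove that it suffices to separate two Lagrangian subsets of these hypersurfaces, with the same time bound. For a generic pair of connected Legendrians these subsets cannot be made smaller. We also remove the restrictions on the support and on the time dependence of the Hamiltonian.
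\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Interlinking}

This paper is about interlinking \cite{BEP,EP1}, a mechanism that produces orbits joining two given sets from an inequality for the Hamiltonian on two other sets. We ask how small the latter sets can be.

Let $H:N\times\SP^1\to\R$ be a Hamiltonian on a symplectic manifold $N$. It is {\it complete} if its flow exists for all times. A {\it chord of time-length $T$ from $Z_0$ to $Z_1$} is a trajectory that lies in $Z_0$ at some moment $t_0$ and in $Z_1$ at the moment $t_0+T$. Put
\[
\Delta(H;Z_0,Z_1):=\inf_{Z_1\times\SP^1}H-\sup_{Z_0\times\SP^1}H .
\]
A pair $(Y_0,Y_1)$ {\it $\mu$-interlinks} a pair $(X_0,X_1)$ if each complete $H$ with $\Delta:=\Delta(H;Y_0,Y_1)>0$ has a chord from $X_0$ to $X_1$ of time-length $\leq\mu/\Delta$.

Let $\Lambda=\Lambda_0\sqcup\Lambda_1$ be a union of two closed Legendrian submanifolds of a contact manifold $(\Sigma,\lambda)$, and let $0<s_-<s_+$. Entov and Polterovich \cite{EP2} study the quadruple
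\[
X_i:=\Lambda_i\times[s_-,s_+],\qquad Y_0:=\Sigma\times s_-,\qquad Y_1:=\Sigma\times s_+
\]
in the symplectization $S\Sigma=(\Sigma\times\R_+(s),d(s\lambda))$. Write $R_t$ for the Reeb flow. We call
\[
W:=\{R_ty\ |\ y\in\Lambda,\ t\geq0\}
\]
the {\it Reeb shadow} of $\Lambda$ and set
\[
W_0:=W\times s_-\subset Y_0,\qquad W_1:=W\times s_+\subset Y_1 .
\]
If $\dim S\Sigma=2n$, the sets $Y_j$ have dimension $2n-1$, while the sets $W_j$ are immersed Lagrangians of dimension $n$. Our main result is that the values of the Hamiltonian on $Y_j\setminus W_j$ play no role.

\subsection{The setting and the main theorems}

Throughout the paper $\Sigma=P\times\R(z)$ and $\lambda=dz+\vartheta$, where $(P,d\vartheta)$ is a connected exact symplectic manifold of positive dimension with bounded geometry at infinity. {\bf We also assume that the Liouville vector field of $\vartheta$ is complete.} This holds for completions of Liouville domains, so $J^1Q$ ($Q$ closed) and $ST^*\R^n\cong J^1\SP^{n-1}$ are included.

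Let $\pi:\Sigma\to P$ be the projection. We call $\Lambda$ {\it non-degenerate} if $\pi|_\Lambda$ has only transverse double points. In this case the composable words of Reeb chords leading from $\Lambda_0$ to $\Lambda_1$ span a subcomplex of the Chekanov--Eliashberg algebra over $\Z_2$. Its homology, filtered by length, is a persistence module. For $\sigma>1$ let $l_{min,\sigma}(\Lambda)$ be the least left end of a bar whose right end is more than $\sigma$ times its left end, and $+\infty$ if there is no such bar. For a degenerate $\Lambda$ one takes the lower limit over $C^\infty$-small non-degenerate perturbations \cite[Def.~4.6]{EP2}. Set
\[
\mu:=(s_+-s_-)\,l_{min,s_+/s_-}(\Lambda),\qquad M:=\Sigma\times[s_-,s_+].
\]
The Poisson bracket invariant $pb^+$ is recalled in Section~\ref{subsec-pb}. Here is the result that we strengthen.

\begin{thm}[{\cite[Thm.~4.9, Cor.~4.11]{EP2}}]\label{thm-EP}
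Assume $\mu<+\infty$. Then $pb^+_M(X_0,X_1,Y_0,Y_1)\geq1/\mu$. Each complete autonomous $H$ on $S\Sigma$ with $\Delta:=\Delta(H;Y_0,Y_1)>0$ has a chord from $X_0$ to $X_1$ of time-length $\leq\mu/\Delta$.
\end{thm}

Call a Hamiltonian {\it tame} if outside a compact set it depends only on $s$ and on time.

\begin{thm}\label{thm-main}
Assume $\mu<+\infty$, and let $H:S\Sigma\times\SP^1\to\R$ be any complete Hamiltonian.

\smallskip\noindent
A. If $\Delta:=\Delta(H;X_1,X_0)>0$, then $H$ has a chord from $Y_0$ to $W_1$ of time-length $\leq\mu/\Delta$. If $H$ is tame, there is such a chord from $W_0$ to $W_1$.

\smallskip\noindent
B. If $\Delta:=\Delta(H;W_0,W_1)>0$, then $H$ has a chord from $X_0$ to $X_1$ of time-length $\leq\mu/\Delta$. That is, $(W_0,W_1)$ $\mu$-interlinks $(X_0,X_1)$.
\end{thm}

For the proof see Section~\ref{sec-dyn}. The passage to the shadows preserves the Poisson bracket invariant itself, and this has nothing to do with the Legendrian condition.

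\begin{thm}\label{thm-pb}
Let $X_0,X_1\subset M$ be arbitrary disjoint compact sets. Let $W_j\subset Y_j$ be the union of the forward Reeb rays starting in $(X_0\cup X_1)\cap Y_j$. Then
\[
pb^+_{S\Sigma}(X_0,X_1,W_0,W_1)=pb^+_M(X_0,X_1,Y_0,Y_1).
\]
\end{thm}

For the proof see Section~\ref{sec-pb}. Thus any lower bound on the right-hand side, for instance the one for non-trivial Lagrangian cobordisms in \cite{EP3}, holds for the shadows as well.

The next theorem, proved in Section~\ref{sec-min}, says that nothing more can be discarded.

\begin{thm}\label{thm-min}
Let $\Lambda$ be non-degenerate, with $\Lambda_0$ and $\Lambda_1$ connected. Replace any one of the sets $X_0,X_1,W_0,W_1$ by a proper closed subset, and denote the new quadruple by $X_0',X_1',W_0',W_1'$. Then there is a complete autonomous Hamiltonian, equal to $0$ on $W_0'$ and to $1$ on $W_1'$, with no chords at all from $X_0'$ to $X_1'$.
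\end{thm}

In particular, the Reeb rays cannot be cut off at any finite length.

\begin{rem}
The closest precedent for Theorem~\ref{thm-main} is given by the Lagrangian tetragons of \cite{EP1}, which rest on a construction of Mohnke \cite{Mo}. There the separated sets are Lagrangian too, but $\Lambda_1$ has to be the image of $\Lambda_0$ under a Reeb flow. The later results of Ganor \cite{Ga} (wrapped Floer homology in Liouville manifolds) and of \cite{EP3} keep $Y_1$ a whole hypersurface. For chords of contact Hamiltonians see also \cite{DRS}.

In \cite{EP2}, chords from $Y_0$ to $Y_1$ are obtained for autonomous $H$ with $\supp H\cap M$ compact and $H|_{X_0}\geq0$. Chords from $X_0$ to $X_1$ for a time-dependent $H$ are obtained under a bound on $\partial H/\partial t$ and a hypothesis on the barcode of $\Lambda\times\SP^1$, and with a loss in the time estimate. None of these restrictions appears in Theorem~\ref{thm-main}.
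\end{rem}

\begin{rem}
Some limitations remain. Completeness of the Liouville field is not assumed in \cite{EP2}, and there $M$ may lie in any ambient manifold, whereas we treat $S\Sigma$ and $\R^{2n}$. We do not know whether the chord in part A can be made to start exactly on $W_0$ when $H$ is not tame. The proof gives a chord starting in an arbitrarily small uniform thickening of $W_0$.
\end{rem}

\subsection{Sample applications: chords in $\R^{2n}$}

Consider $(\R^{2n},dp\wedge dq)$, $n\geq2$, and points $x_0,x_1\in\R^n(q)$ at a distance $d>0$. The set $\{p\neq0\}$ is the symplectization of $ST^*\R^n$, with $s=|p|$. Taking for $\Lambda_i$ the unit cotangent sphere at $x_i$, we get
\[
X_i=\{q=x_i,\ s_-\leq|p|\leq s_+\},\quad Y_0=\{|p|=s_-\},\quad Y_1=\{|p|=s_+\},
\]
\[
W_j=\{(p,q)\in Y_j\ |\ q-x_0\in\R_{\geq0}\,p\ \text{ or }\ q-x_1\in\R_{\geq0}\,p\}.
\]
Over a point $q\neq x_0,x_1$ the set $W_j$ contains at most two covectors.

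\begin{thm}\label{thm-R2n}
Parts A and B of Theorem~\ref{thm-main} hold for all complete Hamiltonians $H:\R^{2n}\times\SP^1\to\R$, with $\mu=(s_+-s_-)d$.
\end{thm}

For the proof see Sections~\ref{sec-R2n} and \ref{sec-dyn}. This contains \cite[Thm.~1.1]{EP2} for $n\geq2$, with all of its auxiliary assumptions dropped. The constant is sharp: take $H=-\langle q,x_1-x_0\rangle$ in part A, and $H=|p|$, smoothed near $p=0$, in part B. The four sets are minimal, since the Hamiltonian constructed for Theorem~\ref{thm-min} vanishes for small $s$ and so extends to $\R^{2n}$.

\subsection{Sample applications: the conformal factor of contact flows}

In \cite[Thm.~5.2]{EP2} the conformal factor is shown to be unbounded for certain compactly supported autonomous contact flows, and \cite[Rem.~5.3]{EP2} asks for an extension to contact Hamiltonians that are constant at infinity. In fact completeness is enough.

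\begin{cor}\label{cor-conf}
Let $h:\Sigma\times\SP^1\to\R$ be a complete contact Hamiltonian with $h\geq0$ on $\Lambda_0$ and $h\leq-\delta<0$ on $\Lambda_1$. Let $\sigma>1$ and $l_{min,\sigma}(\Lambda)<+\infty$. Then the flow map $\varphi$ of $h$ over some time interval of length $\leq(\sigma-1)l_{min,\sigma}(\Lambda)/\delta$ satisfies $(\varphi^{-1})^*\lambda=\sigma\lambda$ at some point.
\end{cor}

\subsection{Scheme of the proof and plan of the paper}

If there are no short chords, the trajectories issuing from $X_0$ sweep a compact set that avoids $X_1$ and the shadows. In Section~\ref{sec-pb} we squeeze this set symplectically into the interior of $M$, which brings us back to hypersurfaces.

Shadows behave better than hypersurfaces under stabilization: the shadow of $\Lambda\times\T^m$ is just $W\times\T^m$. In Sections~\ref{sec-stab} and \ref{sec-R2n} we prove the autonomous form of part B for all stabilizations, first in $S\Sigma$ and then in $\R^{2n}$. In Section~\ref{sec-dyn} one extra circle absorbs the time, and a second one lets us avoid the uncontrolled behavior of $H$ at infinity. Section~\ref{sec-min} contains the construction for Theorem~\ref{thm-min}.

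\section{Reeb shadows and the $pb^+$-invariant}\label{sec-pb}

Our conventions are $i_{\sgrad H}\omega=-dH$ and $\{F,G\}=dF(\sgrad G)$. Let $\psi_t$ be the Liouville flow of $P$. For $(x,z,s)\in S\Sigma$ put $w:=\psi_{\log s}(x)$. In the {\it product coordinates} $(w,z,s)$ we have $s\lambda=\vartheta+s\,dz$, so
\[
S\Sigma=(P,d\vartheta)\times(\R\times\R_+,ds\wedge dz).
\]
Tame Hamiltonians are complete, since outside a compact set their trajectories are Reeb trajectories of bounded speed.

\subsection{Chords of vector fields}

Suppose that a complete vector field $v$ has no chord of time-length in $[0,T]$ from a compact set $U$ to a closed set $Z$. By compactness this remains true if $T$ and $U$ are slightly enlarged. We use this observation without further comment. The next lemma is a form of Fathi's theorem \cite{Fa}.

\begin{lemma}\label{lem-fathi}
In this situation there is a smooth function $F$ with values in $[0,1]$ such that $F=0$ near $U$, the support of $1-F$ is compact and disjoint from $Z$, and $\max dF(v)<1/T$.
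\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $v$. Choose $T'>T$ and a compactly supported cut-off function $f$, equal to $1$ near $U$, such that $\phi_{[0,T']}(\supp f)$ misses $Z$. The function
\[
f^*(x):=\max_{t\geq0}\big(f(\phi_{-t}x)-t/T'\big)
\]
is continuous, takes values in $[0,1]$, equals $1$ near $U$ and is supported in $\phi_{[0,T']}(\supp f)$. Moreover, $f^*\circ\phi_\delta\geq f^*-\delta/T'$ for $\delta>0$.

Approximate $f^*$ within $\delta^2$ by a smooth $f_\delta$ with values in $[0,1]$. We may take $f_\delta$ equal to $1$ on a neighborhood of $U$ and supported in a compact set missing $Z$, both independent of $\delta$. Put $F:=1-\delta^{-1}\int_0^\delta f_\delta\circ\phi_t\,dt$. Then $dF(v)=(f_\delta-f_\delta\circ\phi_\delta)/\delta\leq1/T'+2\delta$, and $F$ is as required for small $\delta$.
\end{proof}

Let $G$ be a complete autonomous Hamiltonian with flow $\phi_t$. Define
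\[
A_T(G):=\phi_{[0,T]}(X_0\cap\supp dG).
\]
This is a compact subset of $\supp dG$. It misses $X_1$ exactly when $G$ has no chord from $X_0$ to $X_1$ of time-length $\leq T$. In that case we call $G$ {\it $T$-chordless}.

\begin{rem}\label{rem-flat}
Let $G$ be $T$-chordless, with $G\leq0$ on $W_0$ and $G\geq1$ on $W_1$. It is $T'$-chordless for some $T'>T$. Take $\chi:\R\to[0,1]$ with $0\leq\chi'\leq T'/T$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,+\infty)$. Then $\chi\circ G$ is complete and $T$-chordless, and it equals $0$ near $W_0$ and $1$ near $W_1$.
\end{rem}

\subsection{Squeezing}

In the rest of this section $X_i$ and $W_j$ are as in Theorem~\ref{thm-pb}.

\begin{prop}\label{prop-squeeze}
Let $G$ be a complete $T$-chordless Hamiltonian on $S\Sigma$ with $G\leq0$ on $W_0$ and $G\geq1$ on $W_1$. Then there is a tame $T$-chordless $G'$ equal to $0$ near $\{s\leq s_-\}$ and to $1$ near $\{s\geq s_+\}$.
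\end{prop}

\begin{proof}
By Remark~\ref{rem-flat} we may assume that $G=j$ near $W_j$. Put $A:=A_T(G)$ and $X:=X_0\cup X_1$. Fix $z_0<\min_Xz$, and then $C>0$ such that $z-C<z_0-1$ on $A$. Since $X$ is compact, there is $0<\eta<(s_+-s_-)/4$ with the following property:

\begin{itemize}
\item[$(*)$] if $(y,s)\in X$ and $s\leq s_-+2\eta$ (respectively, $s\geq s_+-2\eta$), then $G=0$ (respectively, $G=1$) near the segment $\{(R_ty,s)\ |\ 0\leq t\leq C\}$.
\end{itemize}

Let $I:=[s_-+\eta,s_+-\eta]$. Choose $g:\R_+\to[0,C]$ equal to $0$ on $[s_-+2\eta,s_+-2\eta]$ and to $C$ outside $I$. The shear $\Psi(y,s):=(R_{-g(s)}y,s)$ is a symplectomorphism, and
\[
\Psi(A)\subset\{s\in I\}\cup\{z<z_0-1\}.
\]
Let $\kappa$ be a diffeomorphism of $\R$ such that $\kappa'\geq1$, $\kappa(z)=z$ for $z\geq z_0$, and $\kappa'$ is a large constant for $z\leq z_0-1$. With $s_c:=(s_-+s_+)/2$, define in the product coordinates
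\[
\Theta(w,z,s):=\Big(w,\ \kappa(z),\ s_c+\frac{s-s_c}{\kappa'(z)}\Big).
\]
This is an open symplectic embedding of $S\Sigma$ into itself. It is the identity near $X$ and moves $s$ towards $s_c$. If the constant is large enough, then $\Phi:=\Theta\circ\Psi$ satisfies
\[
\Phi(A)\subset\{s\in I\},\qquad \Phi^{-1}(y,s)=(R_{g(s)}y,s)\ \text{ for }(y,s)\in X .
\]
By $(*)$, for each $x\in X$ either $\Phi^{-1}(x)=x$ or $\Phi^{-1}(x)\notin\supp dG$. In particular, $\Phi(A)\cap X_1=\emptyset$.

Let $G_0(s)$ be equal to $0$ for $s\leq s_-+2\eta$ and to $1$ for $s\geq s_+-2\eta$. Let $\beta$ be a cut-off function with compact support in $\Phi(S\Sigma)\cap\{s_-<s<s_+\}$, equal to $1$ near $\Phi(A)\cup(X_0\cap\{s\in I\})$. Put
\[
G':=\beta\cdot G\circ\Phi^{-1}+(1-\beta)G_0 .
\]
By $(*)$, $G\circ\Phi^{-1}=G_0$ near $X_0\cap\{s\notin I\}$. Hence $G'=G\circ\Phi^{-1}$ near all of $\Phi(A)\cup X_0$. If $x\in X_0$ is not a critical point of $G'$, then $\Phi^{-1}(x)=x\in\supp dG$. So during the time $[0,T]$ its $G'$-trajectory is the image under $\Phi$ of its $G$-trajectory. It lies in $\Phi(A)$ and misses $X_1$.
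\end{proof}

\subsection{Poisson bracket invariant}\label{subsec-pb}

By definition \cite[Sec.~2.2]{EP2}, $pb^+_N(X_0,X_1,Z_0,Z_1)$ is the infimum of $\sup_N\{F,G\}$ over the smooth functions $F,G$ on $N$ such that $F\sgrad G$ is complete, $F|_{X_0}\leq0$, $F|_{X_1}\geq1$, $G|_{Z_0}\leq0$ and $G|_{Z_1}\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm-pb}]
In computing $pb^+_M$ one may take $G$ locally constant near $\partial M$, by composing it with a function $\chi$ as in Remark~\ref{rem-flat}. Such a pair extends to $S\Sigma$ with zero bracket outside $M$. This gives the inequality ``$\leq$''.

Conversely, let $(F,G)$ be admissible for the left-hand side, with $\sup\{F,G\}\leq c<1/T$ for some $c>0$. Along a backward trajectory of $G$ from $X_1$ we have $F\geq1-cT>0$ during the time $T$. Since $F\sgrad G$ is complete, these trajectories exist for the time $T$. They fill a compact set missing $X_0$. Away from this set, interpolate convexly between $G$ and $(s-s_-)/(s_+-s_-)$. The result is a tame Hamiltonian to which Proposition~\ref{prop-squeeze} applies, and we get $G'$.

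Lemma~\ref{lem-fathi}, for $v=\sgrad G'$, $U=X_0$ and $Z=X_1$, gives a bounded $F'$ with $\max\{F',G'\}<1/T$. The restriction of $(F',G')$ to $M$ is admissible for the right-hand side, which is therefore less than $1/T$.
\end{proof}

\section{Legendrian contact homology and stabilization}\label{sec-stab}

Let $N$ be $S\Sigma$ or $\R^{2n}$. Write $N^m:=N\times T^*\T^m$, with the form $\omega+du\wedge d\tau$. For $Z=X_i$ or $Z=W_j$ write $Z^m:=Z\times\{u=0\}\subset N^m$.

\begin{defin}
The quadruple $X_0,X_1,W_0,W_1\subset N$ is {\it $\mu$-stable} if, for every $m\geq0$, each complete autonomous $G$ on $N^m$ with $G\leq0$ on $W_0^m$ and $G\geq1$ on $W_1^m$ has a chord from $X_0^m$ to $X_1^m$ of time-length $\leq\mu$.
\end{defin}

\begin{prop}\label{prop-stable}
Under the assumption of Theorem~\ref{thm-main}, the quadruple is $\mu$-stable in $S\Sigma$.
\end{prop}

We will not compute the barcode of $\Lambda\times\SP^1$. Instead we rescale the contact form slowly, but by a large factor, so that the additional Reeb chords become too long to matter.

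\subsection{Rescaling along a circle}

For $k\in\Z_{>0}$ and $c>0$ put $a(\tau):=1+c\sin^2(\pi\tau/k)$, $\tau\in\R/k\Z$. On $\Sigma\times T^*(\R/k\Z)$ take the contact form $\widehat\lambda:=\lambda+r\,d\tau$. The diffeomorphism
\[
D(x,z,\tau,r):=\big(\psi_{\log a(\tau)}(x),\ a(\tau)z,\ \tau,\ a(\tau)r-a'(\tau)z\big)
\]
satisfies $D^*\widehat\lambda=a\widehat\lambda$. So $\Lambda^a:=D(\Lambda\times\{r=0\})$ is a two-part Legendrian submanifold.

Let $\Lambda$ be non-degenerate. Replacing $(\vartheta,z)$ by $(\vartheta+df,z-f)$, with $f\in C^\infty_c(P)$, affects neither $\lambda$ nor our standing assumptions. We may therefore assume that near each double point of $\pi(\Lambda)$ there is a Darboux chart in which the two branches are linear and the Liouville field is radial.

The following lemma is a variant of the computations in \cite[Sec.~2.4]{EES}, \cite{EK} and \cite[Sec.~3]{DRG}. We give the argument because our $c$ is not small.

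\begin{lemma}\label{lem-slice}
Let $l_0$ be the length of the shortest Reeb chord of $\Lambda$. Then $\Lambda^a$ is non-degenerate, and the persistence modules of $\Lambda^a$ and $\Lambda$ agree up to the level $(1+c)l_0$.
\end{lemma}

\begin{proof}
The points of $\Lambda^a$ coming from $(y,\tau)$ and $(y',\tau)$ have the same projection if and only if $\pi(y)=\pi(y')$ and $a'(\tau)(z(y)-z(y'))=0$. Thus a chord of $\Lambda$ of length $l$ gives two chords of $\Lambda^a$: one of length $l$ over $\tau=0$, and one of length $(1+c)l$ over $\tau=k/2$. Near these double points the branches are the products of the branches of $\pi(\Lambda)$ with the transverse analytic curves
\[
\gamma_\pm:=\{r=-z_\pm a'(\tau)\},
\]
where $z_\pm$ are the heights of the ends of the chord. It remains to see that the differential of a chord over $\tau=0$ is the same as for $\Lambda$.

By \cite{DR}, the differential may be computed as in \cite{EES}, by counting rigid holomorphic disks with one positive puncture and boundary on the Lagrangian projection. The persistence module does not depend on the regular almost complex structure used \cite[Sec.~4.2]{EP2}. Take an adapted regular $J$ for $\Lambda$ \cite[Sec.~2.3]{EES} and the standard complex structure $j$ on the cylinder $T^*(\R/k\Z)$. Consider a $(J\oplus j)$-holomorphic disk whose positive puncture lies over $\tau=0$, and let $v$ be its component in the cylinder.

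We claim that $v$ is constant. Its boundary values lie in $E:=\{|r|\leq C|a'(\tau)|\}$ for some $C>0$. Both components of the complement of $E$ are unbounded. By the open mapping theorem, a non-constant $v$ sends the open disk into one component of the interior of $E$, say the one in $\{0<\tau<k/2\}$. At the positive puncture it must then fill the sector between $\gamma_-$ and $\gamma_+$ in $\{\tau>0\}$. This sector is a corner of the bigon between $\gamma_-$ and $\gamma_+$, whose area is $(1+c)l-l$. By Stokes' formula its corner at $\tau=0$ is negative, a contradiction.

So our disks are exactly the disks of $\Lambda$, placed in the slice $\{\tau=r=0\}$. The linearized operator is the sum of the one for $\Lambda$ and of $\bar\partial$ on a trivial line bundle, with boundary conditions $\{r=-a''(0)z\tau\}$. These lines are never vertical. At a negative puncture the minimal corner is the sector between the two lines that avoids the vertical; at the positive puncture it is the complementary sector. Hence the Maslov index of this boundary problem is $-1$. A rank one Cauchy--Riemann operator on a disk with Maslov index $-1$ is invertible.

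Thus the disks have the same index as for $\Lambda$, and the regular ones stay regular. In particular, there are no broken configurations of formal dimension zero with the positive puncture over $\tau=0$. By Gromov compactness, a small generic perturbation of $J\oplus j$ does not change the counts.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-stable}}

The substitution $u=sr$ identifies $N^m$ with the symplectization of $(\Sigma\times T^*\T^m,\lambda_m)$, where $\lambda_m:=\lambda+r\,d\tau$. This is the contactization of $P\times T^*\T^m$, which satisfies our standing assumptions. The sets $X_i^m$ and $W_j^m$ are the cylinders and the shadows of $\Lambda\times\T^m$. By Proposition~\ref{prop-squeeze} it suffices to prove the following statement for all $P$ and $\Lambda$ with $\mu<+\infty$:

\begin{itemize}
\item[$(I_m)$] a tame autonomous $G$ on $N^m$, equal to $0$ on $\{s=s_-\}$ and to $1$ on $\{s=s_+\}$, has a chord from $X_0^m$ to $X_1^m$ of time-length $\leq\mu$.
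\end{itemize}

Theorem~\ref{thm-EP} gives $(I_0)$. Assume $(I_{m-1})$, and suppose that $G$ violates $(I_m)$. Then $G$ is $T$-chordless for some $T>\mu$. After a small perturbation of $\Lambda$ we may assume that $\Lambda$ is non-degenerate, while still $T>\mu$ and $G$ is $T$-chordless.

Put $\sigma:=s_+/s_-$ and fix $c$ with $(1+c)l_0>\sigma\,l_{min,\sigma}(\Lambda)$. By Lemma~\ref{lem-slice}, $l_{min,\sigma}(\Lambda^a)\leq l_{min,\sigma}(\Lambda)$ for every $k$.

Lift $G$ to the $k$-fold cover in the variable $\tau_1$. The map $D$, extended by $r_i\mapsto a(\tau_1)r_i$ for $i\geq2$, pulls $\lambda_m$ back to $a\lambda_m$ and takes the lift of $\Lambda\times\T^m$ to $\Lambda^a\times\T^{m-1}$. By $(I_{m-1})$ for $\Lambda^a$, the function $G$ has a chord from the lift of $X_0^m$ to the lift of $X_1^m$, of time-length $<T$, with respect to the form
\[
d(sa\lambda_m)=a\cdot\big(d(s\lambda_m)+(a'/a)\,d\tau_1\wedge s\lambda_m\big).
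\]
Removing the factor $a\geq1$ reparametrizes the chord and does not increase its time-length. Since $a'/a=O(1/k)$, the projection of this chord to $N^m$ solves $\dot x=\sgrad G+O(1/k)$ while it stays in a fixed compact neighborhood of $\phi_{[0,T]}(X_0^m)$, where $\phi_t$ is the flow of $G$. By Gronwall's inequality it stays $O(1/k)$-close to $\phi_{[0,T]}(X_0^m)$. This compact set misses $X_1^m$, so for large $k$ we get a contradiction. \qed

\section{The case of $\R^{2n}$}\label{sec-R2n}

In $\R^{2n}$ the trajectories may cross $\{p=0\}$, and Proposition~\ref{prop-squeeze} is not available. We use generating functions instead.

\begin{thm}[Chekanov \cite{Ch}]\label{thm-chekanov}
Let $B$ be a closed manifold and $\cL_t\subset J^1B$, $0\leq t\leq T$, a Legendrian isotopy with $\cL_0=j^1f$. Then $\cL_t$ admits a smooth family of generating functions $S_t$, quadratic at infinity, such that $S_0$ is the sum of $f$ and a non-degenerate quadratic form in the fiber variables.
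\end{thm}

\begin{prop}\label{prop-stable-R2n}
The quadruple of Theorem~\ref{thm-R2n} is $\mu$-stable in $\R^{2n}$, for $\mu=(s_+-s_-)d$.
\end{prop}

\begin{proof}
Suppose not. By Remark~\ref{rem-flat}, for some $m$ and some $T>\mu$ there is a complete $T$-chordless $G$ on $N^m$ with $G=j$ near $W_j^m$. Let $\phi_t$ be its flow. The compact set $A:=A_T(G)$ misses $X_1^m\cup W_0^m\cup W_1^m$.

View $N^m$ as the cotangent bundle of $\R^n(p)\times\T^m$, with the Liouville form $\alpha=-q\,dp+u\,d\tau$. For $x\in X_0^m$ and $0\leq t\leq T$ put
\[
\zeta_t(x):=-\langle p(x),x_0\rangle+\int_0^t\big(\alpha(\sgrad G)-G\big)(\phi_{t'}x)\,dt' .
\]
Then $d\zeta_t=\phi_t^*\alpha$ on $X_0^m$. Put $b:=T+(s_++1)d$. Fix $C>d$ such that $|q-x_i|<C$ on $A$ for $i=0,1$, and $Cs_-/2>b+\max|\zeta_t|$.

\medskip\noindent
{\sc Step 1: bending the fibers.} For a small $\eta>0$ take a smooth $g:[0,+\infty)\to[0,C]$ that vanishes near $0$ and on $[s_-,s_+]$, and equals $C$ on $[\eta,s_--\eta]$ and on $[s_++\eta,+\infty)$. On each of the three remaining intervals let $g$ be monotone and take the value $d$ once, with non-zero derivative. Define
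\[
\theta(s):=\int_{s_-}^sg,\qquad f_i(p):=-\langle p,x_i\rangle-(2-i)\,\theta(|p|),\quad i=0,1.
\]
The graph of $df_i$ is
\[
L_i=\{q=x_i+(2-i)g(|p|)\,p/|p|,\ u=0\}.
\]
Over $s_-\leq|p|\leq s_+$ it is $X_i^m$. Where $g=C$ it misses $A$, by the choice of $C$. Over $s_--\eta\leq|p|\leq s_-$ and $s_+\leq|p|\leq s_++\eta$ it is $\eta$-close to $W_0^m\cup W_1^m$, so it misses $A$ for small $\eta$. Hence $A$ can meet $L_1$ and $L_0\setminus X_0^m$ only over $\{|p|<\eta\}$. For small $\eta$ we have $f_0,f_1>Cs_-/2$ there.

The function $f:=f_0-f_1=\langle p,x_1-x_0\rangle-\theta(|p|)$ has three critical points $p_0,p_-,p_+$, listed by increasing norm. They lie on the ray $\R_+(x_1-x_0)$, where $g(|p|)=d$, and are non-degenerate, of indices $n,n-1,n$. We have $f(p_0)>Cs_-/2>b$, while $c_\pm:=f(p_\pm)$ satisfy
\[
(s_--\eta)d\leq c_-\leq s_-d,\qquad s_+d\leq c_+\leq(s_++\eta)d .
\]
Take $\eta<1$ so small that $c_+-T<c_-$.

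Since $f\to-\infty$ at infinity, we can modify $f_0,f_1$ outside a large ball, containing the projection of $A$ and the three critical points, so that they extend smoothly to $\SP^n=\R^n\cup\infty$ and $f<-b$ outside this ball. The ascending manifold of $p_-$ lies on the ray, and exactly one of its two branches ends at $p_+$. Therefore, on $B:=\SP^n\times\T^m$,
\begin{equation}\label{eq-window}
H_*(\{f\leq b\},\{f\leq-b\};\Z_2)=0 .
\end{equation}

\noindent
{\sc Step 2: a Legendrian isotopy.} Map $L_0$ to $J^1B$ by
\[
x\mapsto\begin{cases}
(x,\ f_0(x)),&|p|\leq s_-,\\
(\phi_tx,\ \zeta_t(x)),&x\in X_0^m,\\
(x,\ f_0(x)-t),&|p|\geq s_+ .
\end{cases}
\]
The formulas match because $G=j$ near $W_j^m$, and they define a Legendrian immersion $\cL_t$. Since $\phi_t(X_0^m)\subset X_0^m\cup A$, double points could occur only over $\{|p|<\eta\}$. There $f_0>\max|\zeta_t|$, so $\cL_t$ is embedded.

Let $S_t$ be given by Theorem~\ref{thm-chekanov}, and put $S_t':=S_t-f_1$. The critical points of $S_t'$ correspond to the points of $\cL_t$ that project to $L_1$. Those coming from $X_0^m$ lie over $\{|p|<\eta\}$ and have values $\zeta_t-f_1<-b$. The others come from critical points of $f$. Thus the critical points with values in $[-b,b]$ form two tori, corresponding to $p_\pm\times\T^m$. Their values $c_-$ and $c_+-t$ lie in $(-b,b)$. The Lagrangian intersections along these tori are clean, so the tori are Morse--Bott for all $t$, and their indices $i_\pm$ do not depend on $t$.

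\medskip\noindent
{\sc Step 3: the contradiction.} The values $\pm b$ are regular for all $S_t'$. By \eqref{eq-window}, the homology $H_*(\{S_t'\leq b\},\{S_t'\leq-b\};\Z_2)$ vanishes for all $t$. For $t=0$ we have $c_+>c_-$, and the exact sequence of a triple gives $H_{*-i_+}(\T^m)\cong H_{*-1-i_-}(\T^m)$. So $i_+=i_-+1$. For $t=T$ the two critical values come in the opposite order, and the same argument gives $i_-=i_++1$. This is impossible.
\end{proof}

\section{Applications to symplectic and contact dynamics}\label{sec-dyn}

We prove Theorems~\ref{thm-main} and \ref{thm-R2n} together. By Propositions~\ref{prop-stable} and \ref{prop-stable-R2n}, in both cases the quadruple is $\mu$-stable in $N$. The autonomous Hamiltonian
\[
\widetilde H(x,u,\tau):=H(x,\tau)+u
\]
on $N^1$ is complete, and its trajectories project to trajectories of $H$.

\subsection{Chords from $X_0$ to $X_1$}

\begin{proof}[Proof of part B]
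The function $(\widetilde H-\sup_{W_0\times\SP^1}H)/\Delta$ is $\leq0$ on $W_0^1$ and $\geq1$ on $W_1^1$. So it has a chord from $X_0^1$ to $X_1^1$ of time-length $\leq\mu$. This gives a chord of $H$ of time-length $\leq\mu/\Delta$.
\end{proof}

\subsection{Chords from $Y_0$ to $W_1$}

Lemma~\ref{lem-fathi} controls only a compact part of $W_0$. We apply it twice, at two different scales, and use a second circle to lead the rest of $W_0$ around the two resulting regions.

\begin{proof}[Proof of part A]
For $0<\epsilon<s_-$ define, in the product coordinates,
\[
W^\epsilon:=\{(w,z,s)\ |\ (w,z,s_-)\in W_0,\ s_--\epsilon\leq s\leq s_-\}.
\]
We will show that $H$ has a chord from $W^\epsilon$ to $W_1$ of time-length $\leq\mu/\Delta$. Such a chord contains a chord from $Y_0$ to $W_1$. If $H$ is tame, all these chords meet a fixed compact set, since $s$ is conserved outside it. Their starting moments can be taken in $[0,1]$. Letting $\epsilon\to0$, we then get a limit chord from $W_0$ to $W_1$.

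Suppose that for some $\epsilon$ there is no such chord. Then $\widetilde H$ has no chord of time-length $\leq\mu/\Delta$ from $V:=W^\epsilon\times\{u=0\}$ to $W_1^1$. Write $N^2=N^1\times T^*\SP^1(v,\theta)$, where $v$ is the momentum.

\medskip\noindent
{\sc Step 1: a chordless Hamiltonian on $N^2$.} Take a partition of unity $\rho_1(\theta)+\rho_2(\theta)=1$ whose supports are proper arcs, and put $E:=\mu\max|\rho_1'|$. Choose functions $b_1,b_2\geq0$ on $\SP^1$ such that
\begin{equation}\label{eq-b}
|b_1'|>E\ \text{ on }\supp\rho_1,\qquad|b_1'+b_2'|>E\ \text{ on }\supp\rho_2 .
\end{equation}
Put $L:=2\max(b_1+b_2)/\epsilon$. Fix $z_0>\max_\Lambda z$ and set $z_1:=z_0+L$.

Apply Lemma~\ref{lem-fathi} to $\sgrad\widetilde H$, the compact set $V\cap\{z\leq z_1\}$ and the closed set $W_1^1$, and call the resulting function $G_1$. Choose $z_2>z_1$ such that $z<z_2$ on $V\cap\supp(1-G_1)$, and set $z_3:=z_2+L$. Apply the lemma again, to $V\cap\{z\leq z_3\}$, and get $G_2$. Thus $\{G_j,\widetilde H\}<\Delta/\mu$, and
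\begin{equation}\label{eq-zones}
V\cap\supp dG_1\subset\{z_1<z<z_2\},\qquad V\cap\supp dG_2\subset\{z>z_3\}.
\end{equation}

The Hamiltonian $G:=\rho_1G_1+\rho_2G_2$ on $N^2$ is complete. It equals $0$ near $X_0^2\cap W_0^2$ and $1$ near $W_1^2$. Along its flow the derivative of $\widetilde H$ is greater than $-\Delta/\mu$, whereas $\widetilde H$ drops by at least $\Delta$ between $X_0^2$ and $X_1^2$. So the set $A:=A_\mu(G)$ misses $X_1^2$, and it also misses $W_1^2$. Along the flow $\theta$ is constant and $|\dot v|=|\rho_1'|\,|G_1-G_2|\leq|\rho_1'|$. Hence $|v|\leq E$ on $A$.

\medskip\noindent
{\sc Step 2: moving $W_0^2$ off $A$.} Let $\nu_1(z),\nu_2(z)$ rise from $0$ to $1$ on $[z_0,z_1]$ and on $[z_2,z_3]$ respectively, be constant elsewhere, and satisfy $0\leq\nu_j'\leq2/L$. Let $\chi(s)$ have compact support in $(0,s_+)$ and equal $1$ near $[s_--\epsilon,s_-]$. Consider the Hamiltonian
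\[
K:=\chi(s)\big(\nu_1(z)b_1(\theta)+\nu_2(z)b_2(\theta)\big).
\]
It is complete: along a non-constant trajectory $s$ stays in $\supp\chi$, the coordinates $z,v$ have bounded speed, and the other product coordinates are constant. Its time-one map $\Psi$ is the identity near $X_0^2\cup X_1^2\cup W_1^2$. On $W_0^2$ it lowers $s$ by $\nu_1'b_1+\nu_2'b_2\in[0,\epsilon]$ and lowers $v$ by $\nu_1b_1'+\nu_2b_2'$. So each point $(x,v,\theta)\in\Psi(W_0^2)$ satisfies
\[
x\in V,\qquad v=-\nu_1(z)b_1'(\theta)-\nu_2(z)b_2'(\theta).
\]

Suppose that such a point lies in $A$. The trajectories forming $A$ start in $\{s>s_-\}$, while $s(x)\leq s_-$. So $x$ is not a critical point of $G(\cdot,\theta)$, and $\rho_j(\theta)\,dG_j(x)\neq0$ for some $j$. By \eqref{eq-zones}, $v=-b_1'(\theta)$ if $j=1$, and $v=-b_1'(\theta)-b_2'(\theta)$ if $j=2$. In both cases $|v|>E$ by \eqref{eq-b}, which is impossible on $A$.

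\medskip\noindent
{\sc Step 3: the contradiction.} We have shown that $A':=\Psi^{-1}(A)=A_\mu(G\circ\Psi)$ misses $X_1^2\cup W_0^2\cup W_1^2$. Also, $G\circ\Psi=j$ near $X_0^2\cap W_j^2$. So there is a compactly supported cut-off function $\beta$, equal to $1$ near $A'\cup X_0^2$, such that $G\circ\Psi=j$ on $W_j^2\cap\supp\beta$. Let $G_0(s)$ be $0$ for $s\leq s_-$ and $1$ for $s\geq s_+$. Then $\beta\cdot G\circ\Psi+(1-\beta)G_0$ is complete and $\mu$-chordless, and equals $j$ on $W_j^2$. This contradicts $\mu$-stability.
\end{proof}

\subsection{The conformal factor}

\begin{proof}[Proof of Corollary~\ref{cor-conf}]
The flow of $H:=sh$ is the lift of the contact flow that preserves $s\lambda$, so $H$ is complete. For $s_-=1$ and $s_+=\sigma$ we have $\Delta(H;X_1,X_0)\geq\delta$. Part A of Theorem~\ref{thm-main} gives a trajectory along which $s$ goes from $1$ to $\sigma$ within the stated time. At its final point $(\varphi^{-1})^*\lambda=\sigma\lambda$.
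\end{proof}

\section{Minimality of the quadruple}\label{sec-min}

We use the following standard consequence of Weinstein's neighborhood theorem. A compactly supported isotopy of a Lagrangian submanifold extends to a Hamiltonian isotopy that preserves the submanifold and is supported in a given neighborhood of the original support.

\begin{proof}[Proof of Theorem~\ref{thm-min}]
Put $Z:=X_0\cup X_1\cup W_0\cup W_1$, and let $Z'$ be the union of the four new sets. There are finitely many Reeb chords and $\dim\Lambda\geq1$. So the removed part contains a point $x_*=(R_{t_*}y_*,s_*)$, where $y_*\in\Lambda$ is not an end of a Reeb chord, and either $t_*=0$, $s_-<s_*<s_+$, or $t_*>0$, $s_*=s_\pm$. This point lies in only one of the four sets, so it has an open neighborhood $O$ missing $Z'$.

Assume first that $y_*\in\Lambda_1$ and $s_*>s_-$. Fix $s_0\in(s_-,s_*)$. Call a Reeb chord from $\Lambda_i$ to $\Lambda_j$ an $ij$-chord.

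\medskip\noindent
{\sc Step 1: a barrier.} Under the upper end of a $01$-chord there is exactly one point of $\Lambda_0$, and above it there is none. So, after a change $(\vartheta,z)\mapsto(\vartheta+df,z-f)$ with $f\in C_c^\infty(P)$, we may assume that $z<0$ on $\Lambda_0$ and $z=0$ at the upper ends of all $01$-chords. We use the product coordinates of this new splitting.

Put $P_0:=\psi_{\log s_0}(\pi(\Lambda_0))$. In the $(z,s)$-plane let $\delta$ be the closed upper semicircle of a small radius $r$ centered at $(0,s_0)$, and let
\[
\cB:=P_0\times\delta .
\]
Take $r$ so small that $z<-3r$ on $\Lambda_0$ and $s_0+r<s_+$. Then the compact set $\cB$ misses $X_0\cup W_0\cup W_1$.

By non-degeneracy, the points of $X_1$ with $w\in P_0$ and $s$ close to $s_0$ form smooth arcs parametrized by $s$, one for each $01$-chord and each $10$-chord. The arc of a $01$-chord projects to a plane curve through $(0,s_0)$, which meets $\delta$ once if $r$ is small. The arc of a $10$-chord stays in $\{z<-r\}$. So $\cB\cap Z$ is a finite subset of $\Lambda_1\times(s_0,s_+)$.

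\medskip\noindent
{\sc Step 2: moving the barrier off $Z'$.} We construct a Hamiltonian diffeomorphism $\Psi$, compactly supported in $\{s>s_0\}$, with $\Psi(\cB)\cap Z\subset O$.

The Lagrangian $\Lambda_1\times(s_0,s_+)$ is open in $Z$, connected, and of dimension at least $2$. So the points of $\cB\cap Z$ can be moved into any non-empty open subset of it by a Hamiltonian diffeomorphism that preserves $Z$ and is supported in $\{s_0<s<s_+\}$. If $x_*\in X_1$, we are done.

Otherwise $s_*=s_+$. Take a small open disk $D_*\subset\Lambda_1$ around $y_*$ and an open $U\subset P$ with $\pi^{-1}(U)\cap\Lambda=D_*$. The part of $Z$ in $\Omega:=\pi^{-1}(U)\times(s_0,+\infty)$ is the disjoint union of $D_*\times(s_0,s_+]$ and the Lagrangian cell
\[
Q:=\{(R_ty,s_+)\ |\ y\in D_*,\ t>0\}.
\]
First move the intersection points into $D_*\times(s_0,s_+)$, as above. Next push them to $\{s>s_+\}$ by a Hamiltonian diffeomorphism that is supported in $\Omega$ and preserves $D_*\times(s_0,+\infty)$. The image of $\cB$ now misses $X_1$, so it meets $Z$ in a compact subset of $Q$. Finally, $Q$ is open in $Z$ and contains $x_*$. Compress this compact subset into $O$ by an isotopy of $Q$, extended to a Hamiltonian isotopy preserving $Z$.

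\medskip\noindent
{\sc Step 3: the Hamiltonian.} The closed set $\Psi^{-1}(Z')$ misses $\cB$. Choose compactly supported cut-off functions $\rho(w)$ and $b(z,s)$, equal to $1$ near $P_0$ and near $\delta$ respectively, such that $\supp(\rho b)$ misses $\Psi^{-1}(Z')$ and $b=0$ for $z\leq-2r$. Let $\eta>0$ be so small that $\Psi$ is supported in $\{s>s_0+\eta\}$. Let $h(s)$ be non-decreasing, equal to $0$ for $s\leq s_0$ and to $1$ for $s\geq s_0+\eta$. Put
\[
H_0:=h\cdot(1-\rho b),\qquad H:=H_0\circ\Psi^{-1}.
\]
Then $H$ is tame and $H=h(s)$ on $Z'$. In particular, $H=j$ on $W_j'$.

Suppose that $H$ has a chord from $X_0'$ to $X_1'$. Since $0\leq H\leq1$ and the chord is not constant, $0<H<1$ on it. So its ends lie in $\{s_0<s<s_0+\eta\}$, where $\Psi$ is the identity, and $H_0$ has a chord with the same ends. For small $\eta$ the initial value of $w$ lies in the interior of $\{\rho=1\}$. Then $w$ is constant along this chord, and $(z,s)$ follows the plane Hamiltonian $h(1-b)$.

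The two ends have the same $w$. So, for small $\eta$, their projections $y_0\in\Lambda_0$ and $y_1\in\Lambda_1$ are as close as we like to the ends of a $01$-chord or of a $10$-chord.

\begin{itemize}
\item In the first case the plane trajectory starts outside the half-disk bounded by $\delta$ and its diameter, and ends inside it. This is impossible, since $h(1-b)$ vanishes on the boundary of the half-disk and is positive on the trajectory.
\item In the second case $z(y_1)<z(y_0)<-3r$. This is impossible, since $\dot z=h'\geq0$ whenever $z<-2r$.
\end{itemize}

\noindent
{\sc Step 4: the remaining cases.} If $s_*=s_-$, take any $s_0\in(s_-,s_+)$ and the lower semicircle. Let $\Psi$ be supported in $\{s<s_0\}$ and push the intersection points below $s_-$. Let $h$ rise on $[s_0-\eta,s_0]$, and put $H_0:=1-(1-h)(1-\rho b)$. The plane Hamiltonian then equals $1$ on the boundary of the half-disk, and the argument is unchanged.

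If $y_*\in\Lambda_0$, arrange that $z>0$ on $\Lambda_1$ and $z=0$ at the lower ends of all $01$-chords. Define $P_0$ using $\Lambda_1$, so that $\cB$ meets $Z$ only in $X_0$. Take $b=0$ for $z\geq2r$, and in Step 3 follow the chord backwards from $X_1'$.
\end{proof}

\end{document}
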